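\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{{\textstyle\bigwedge}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\large\bf Plane curves and the syzygies of generic $k$-gonal curves}

\bigskip\bigskip

\noindent
A smooth plane curve of degree $k$ is a $(k-1)$-sheeted cover of $\PP^1$.
Attaching a copy of $\PP^1$ as one more sheet produces a limit of smooth
$k$-sheeted covers, whose genus is controlled by the number of attaching
points. We use these limits to give a short proof of Aprodu's theorem
\cite{A2} that generic $k$-gonal curves of genus $g\geq k(k-1)/2$ satisfy
Green's conjecture. Aprodu, improving on Schreyer \cite{Sch}, worked with
nodal curves on a Hirzebruch surface and relied on a vanishing theorem from
\cite{A1}. The conjecture is now known for the generic curve of each gonality,
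by work of Teixidor \cite{Te} and Voisin \cite{V1,V2}. Later proofs in the
generic case use K3 surfaces \cite{Ke}, or their degenerations and Koszul
modules \cite{AFPRW,RS,Pa}. These methods cover more cases than ours. In the
present range, however, the vanishing reduces to Serre duality and
Castelnuovo--Mumford regularity on $\PP^2$, and needs no induction, hyperplane
section theorem or earlier vanishing theorem for syzygies.

We work over $\mathbb{C}$. For a line bundle $L$ on a connected reduced
projective curve $X$, with $V=H^0(L)$, the group $K_{p,1}(X,L)$ is the middle
cohomology of the Koszul complex
\begin{equation}\label{koszul}
\W^{p+1}V\longrightarrow\W^pV\otimes H^0(L)\longrightarrow
\W^{p-1}V\otimes H^0(L^2).
\end{equation}
Let $Y$ be a smooth curve of genus $g\geq2$ and Clifford index $c$. One has
$c\leq\mathrm{gon}(Y)-2$, with equality by convention if $g\leq3$. Green and
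Lazarsfeld \cite[Appendix]{Gr} showed that
\begin{equation}\label{GL}
K_{p,1}(Y,\omega_Y)\neq0\quad\mbox{for }1\leq p\leq g-c-2,
\end{equation}
and Green's conjecture for $Y$ says that $K_{p,1}(Y,\omega_Y)=0$ for
$p\geq g-c-1$. The curves of gonality at most $k$ form an irreducible
subvariety $\mathcal{M}^1_{g,k}$ of $\mathcal{M}_g$ (see \cite{AC}), and
``generic'' refers to a dense open subset of it.

\bigskip\noindent
{\bf Theorem 1.} {\em Let $k\geq2$ and $g\geq(k-1)(k-2)/2+2$. Then a generic
$k$-gonal curve of genus $g$ has Clifford index $k-2$ and satisfies Green's
conjecture. In particular, this holds for every $g\geq2$ with
$g\geq k(k-1)/2$.}

\bigskip\noindent
The main step concerns a line bundle on a plane curve. We form the kernel of
its evaluation map on the whole plane, as Lazarsfeld \cite{L1} did on K3
surfaces, and find the Koszul groups in the cohomology of the exterior powers
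of this kernel. Controlling such powers by regularity is a familiar technique
of Green and Lazarsfeld (see \cite[\S1.8]{L2}).

Recall that a coherent sheaf $F$ on $\PP^2$ is $m$-{\em regular} if
$H^1(F(m-1))=H^2(F(m-2))=0$. We use two textbook facts
\cite[Theorem 1.8.3 and Proposition 1.8.9]{L2}.
\begin{itemize}
\item[(a)] If $F$ is $m$-regular, then $F(m)$ is globally generated and $F$ is
$(m+1)$-regular. Hence $H^1(F(t))=0$ for all $t\geq m-1$.
\item[(b)] The tensor product of an $m$-regular and an $m'$-regular vector
bundle is $(m+m')$-regular. Hence, for a $1$-regular bundle $M$, the direct
summand $\W^iM$ of $M^{\otimes i}$ is $i$-regular.
\end{itemize}

\medskip\noindent
{\bf Theorem 2.} {\em Let $C\subset\PP^2$ be a smooth curve of degree
$k\geq2$, and let $L$ be a line bundle on $C$ with $H^1(C,L(-1))=0$. Then
$K_{p,1}(C,L)=0$ for all $p\geq h^0(L)-k+1$.}

\bigskip\noindent
{\em Proof.} Put $V=H^0(L)$ and $n=\dim V$. Since
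$n\geq\chi(L(-1))+k\geq k$, we have $p\geq1$. As a sheaf on $\PP^2$, $L$ is
$0$-regular, hence globally generated. Define $M$ by
$$
0\longrightarrow M\longrightarrow V\otimes\OO_{\PP^2}\longrightarrow L
\longrightarrow0.
$$
Taking cohomology gives $H^1(M)=0$ and $H^2(M(-1))\cong H^1(L(-1))=0$. So $M$
is $1$-regular.

Near a point of $C$, let $f$ be an equation of $C$, and choose a frame
$e_1,\dots,e_n$ of $V\otimes\OO_{\PP^2}$ such that $e_1$ maps to a generator
of $L$ and $e_2,\dots,e_n$ map to zero. Then $fe_1,e_2,\dots,e_n$ is a basis
of $M$. Thus $M$ is a vector bundle of rank $n$, with
$\det M=\OO_{\PP^2}(-k)$. The same frame shows that the sequence
$$
0\longrightarrow\W^{p+1}M\longrightarrow\W^{p+1}V\otimes\OO_{\PP^2}
\stackrel{u}{\longrightarrow}\W^pV\otimes L
\stackrel{v}{\longrightarrow}\W^{p-1}V\otimes L^2,
$$
in which $u$ and $v$ are the Koszul maps, is exact. Indeed, $v$ is contraction
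with $e_1^*$, and $u$ is this contraction followed by restriction to $C$. The
image of $u$ and the kernel of $v$ are therefore both spanned over $\OO_C$ by
the wedge monomials not containing $e_1$. The kernel of $u$ is spanned by the
monomials not containing $e_1$ together with $f$ times the others, so it is
$\W^{p+1}M$. Away from $C$ there is nothing to check.

On global sections, $u$ and $v$ give the complex (\ref{koszul}). Since
$H^1(\OO_{\PP^2})=0$, it follows that
$$
K_{p,1}(C,L)=\mathrm{coker}\big(\W^{p+1}V\to H^0(\ker v)\big)
\cong H^1(\PP^2,\W^{p+1}M).
$$
This is zero if $p\geq n$. Otherwise put $i=n-p-1$, so that $0\leq i\leq k-2$.
The dual of $\W^{p+1}M$ is $(\W^iM)(k)$, and Serre duality gives
$$
K_{p,1}(C,L)^*\cong H^1\big(\PP^2,(\W^iM)(k-3)\big).
$$
By (b), $\W^iM$ is $i$-regular. As $k-3\geq i-1$, the last group vanishes by
(a). \hfill$\square$

\bigskip\noindent
{\em Remark 3.} Suppose $L=\omega_C(D)$, where $D$ is a set of distinct points
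of $C$. Then $H^1(L(-1))$ is dual to $H^0(\OO_C(1)(-D))$. Every section of
$\OO_C(1)$ is a linear form, so the hypothesis of Theorem 2 says precisely
that $D$ does not lie on a line.

For $L$ of large degree, the conclusion of Theorem 2 is the gonality
conjecture for plane curves, proved in \cite{A1}. When $k\geq4$, the cases
needed for $g\geq k(k-1)/2$ also follow from the effective gonality theorem of
Niu and Park \cite[Theorem 1.1]{NP}, whose proof uses symmetric products of
curves.

\bigskip\noindent
We now attach the rational component. The comparison of Koszul groups below is
due to Aprodu \cite[\S4]{A3} for three attaching points. He used it in the
opposite direction, to pass from canonical syzygies to the gonality
conjecture.

\bigskip\noindent
{\bf Corollary 4.} {\em Let $C\subset\PP^2$ be a smooth curve of degree
$k\geq2$, and let $D\subset C$ consist of $\delta\geq3$ points, not all on a
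line. Let $X=C\cup R$ be a nodal curve obtained by identifying them with
$\delta$ distinct points of $R=\PP^1$. Then $X$ is stable of genus
$g=(k-1)(k-2)/2+\delta-1$, and $K_{p,1}(X,\omega_X)=0$ for all
$p\geq g-k+1$.}

\bigskip\noindent
{\em Proof.} The two smooth components meet in $\delta\geq3$ nodes, which
gives stability and the genus. Put $L=\omega_X|_C=\omega_C(D)$. The
restriction $H^0(X,\omega_X)\to H^0(C,L)$ has kernel $H^0(R,\omega_R)=0$. Both
spaces have dimension $g$, so it is an isomorphism. Restriction thus maps the
complex (\ref{koszul}) of $(X,\omega_X)$ to that of $(C,L)$, isomorphically on
the first two terms. Hence $K_{p,1}(X,\omega_X)$ injects into $K_{p,1}(C,L)$,
which vanishes for $p\geq g-k+1$ by Theorem 2 and Remark 3. \hfill$\square$

\bigskip\noindent
{\em Proof of Theorem 1.} Take a smooth plane curve $C$ of degree $k$, and let
$\pi:C\to\PP^1$ be the projection from a point of $C$, which has degree $k-1$.
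Put $\delta=g+1-(k-1)(k-2)/2\geq3$. Choose a set $D$ of $\delta$ points of
$C$, not all on a line, at which $\pi$ is unramified and takes distinct
values. Glue each $x\in D$ to $\pi(x)\in R=\PP^1$. The resulting curve $X$ has
genus $g$ and is as in Corollary 4. The map $\pi$ and the identity of $R$
define a finite map $X\to\PP^1$ of degree $k$.

We smooth this cover by the usual local construction. For each node choose a
small coordinate disc $\{|z|<2\}$ centred at its image, these discs being
disjoint. The connected component of the preimage that contains the node is
$\{w^2=z^2,\ |z|<2\}$. For $|t|<1$, replace it by
$$
\{w^2=z^2-t,\ |z|<2\},
$$
still mapped to the disc by $z$. Over the annulus $1<|z|<2$ this piece splits
into the two sheets $w=\pm z\sqrt{1-t/z^2}$, which we identify with the old
sheets $w=\pm z$. We obtain a proper flat holomorphic family of $k$-sheeted
covers $X_t\to\PP^1$, with $X_0=X$ and $X_t$ smooth for $t\neq0$. Like $X$,
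the curves $X_t$ are connected of genus $g$.

On every stable curve of genus $g$ one has $h^0(\omega)=g$ and
$h^0(\omega^2)=3g-3$. In any family of such curves, the complexes
(\ref{koszul}) for $\omega$ are therefore the fibres of a complex of vector
bundles, and the condition
\begin{equation}\label{van}
K_{p,1}(Y,\omega_Y)=0\quad\mbox{for all }p\geq g-k+1
\end{equation}
on a fibre $Y$ is open (Zariski open if the family is algebraic). It holds for
$X$ by Corollary 4, hence for $X_t$ when $t\neq0$ is small. So it holds on a
nonempty, and therefore dense, open subset of $\mathcal{M}^1_{g,k}$.

Let $Y$ lie in this subset, and let $c$ be its Clifford index. We have
$g-k\geq(k-2)(k-3)/2\geq0$, so comparing (\ref{GL}) and (\ref{van}) at
$p=g-k+1$ gives $c\geq k-2$. On the other hand,
$c\leq\mathrm{gon}(Y)-2\leq k-2$. Thus $Y$ has gonality $k$ and Clifford index
$k-2$, and (\ref{van}) is Green's conjecture for $Y$.

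For the last assertion, note that $k(k-1)/2\geq(k-1)(k-2)/2+2$ when $k\geq3$,
while for $k=2$ our hypothesis is just $g\geq2$. \hfill$\square$

\begin{thebibliography}{AFPRW}
\small

\bibitem[A1]{A1} M. Aprodu, On the vanishing of higher syzygies of curves,
Math. Z. 241 (2002), 1--15.

\bibitem[A2]{A2} M. Aprodu, On the vanishing of higher syzygies of curves. II,
Math. Z. 243 (2003), 775--778.

\bibitem[A3]{A3} M. Aprodu, Remarks on syzygies of $d$-gonal curves,
Math. Res. Lett. 12 (2005), 387--400.

\bibitem[AFPRW]{AFPRW} M. Aprodu, G. Farkas, \c{S}. Papadima, C. Raicu,
J. Weyman, Koszul modules and Green's conjecture, Invent. Math. 218 (2019),
657--720.

\bibitem[AC]{AC} E. Arbarello, M. Cornalba, Footnotes to a paper of Beniamino
Segre, Math. Ann. 256 (1981), 341--362.

\bibitem[Gr]{Gr} M. Green, Koszul cohomology and the geometry of projective
varieties (with an appendix by M. Green and R. Lazarsfeld), J. Differential
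Geom. 19 (1984), 125--171.

\bibitem[Ke]{Ke} M. Kemeny, Universal secant bundles and syzygies of canonical
curves, Invent. Math. 223 (2021), 995--1026.

\bibitem[L1]{L1} R. Lazarsfeld, Brill--Noether--Petri without degenerations,
J. Differential Geom. 23 (1986), 299--307.

\bibitem[L2]{L2} R. Lazarsfeld, {\em Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[NP]{NP} W. Niu, J. Park, Effective gonality theorem on weight-one
syzygies of algebraic curves, arXiv:2405.13446.

\bibitem[Pa]{Pa} J. Park, Syzygies of tangent developable surfaces and K3
carpets via secant varieties, arXiv:2212.07584.

\bibitem[RS]{RS} C. Raicu, S. Sam, Bi-graded Koszul modules, K3 carpets, and
Green's conjecture, Compos. Math. 158 (2022), 33--56.

\bibitem[Sch]{Sch} F.-O. Schreyer, Green's conjecture for general $p$-gonal
curves of large genus, in {\em Algebraic Curves and Projective Geometry
(Trento, 1988)}, Lecture Notes in Math. 1389, Springer, 1989, 254--260.

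\bibitem[Te]{Te} M. Teixidor i Bigas, Green's conjecture for the generic
$r$-gonal curve of genus $g\geq3r-7$, Duke Math. J. 111 (2002), 195--222.

\bibitem[V1]{V1} C. Voisin, Green's generic syzygy conjecture for curves of
even genus lying on a K3 surface, J. Eur. Math. Soc. 4 (2002), 363--404.

\bibitem[V2]{V2} C. Voisin, Green's canonical syzygy conjecture for generic
curves of odd genus, Compos. Math. 141 (2005), 1163--1190.

\end{thebibliography}

\end{document}
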